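# Endpoint bounds and extremizers for convolution with measures on convex hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $L^p$-improving convolution operators on the boundary of their type sets, with no smoothness assumptions. In every dimension $d$, we prove that convolution with the $L_r$-affine surface measure of an arbitrary convex body maps $L^{(d+r)/d}$ to $L^{d+r}$ for all $r\ge 2$, and we find the exact range of uniform estimates. In the plane, we compute the $L^{3/2}\to L^3$ norm of convolution with every positive measure on every convex graph. Extremizers exist only for multiples of affine arclength on a complete parabola.

## 1. Introduction

Let $d\ge2$. For a positive Borel measure $\sigma$ on $\mathbb R^d$, put $T_\sigma f=f*\sigma$ and
$$R(T_\sigma)=\{(\tfrac1p,\tfrac1q)\in[0,1]^2:\|T_\sigma\|_{p,q}<\infty\}.$$
Following Tautges [T], we call $(p,q)$ *non-endpoint* when $(\frac1p,\frac1q)$ is interior to $R(T_\sigma)$. The remaining points of $R(T_\sigma)$ give the *endpoint* pairs. An *extremizer* is a function $f\ne0$ with $\|T_\sigma f\|_q=\|T_\sigma\|_{p,q}\|f\|_p$.

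Let $K\subset\mathbb R^d$ be a convex body containing the origin in its interior. Let $K^\circ$ be its polar, $dS$ surface measure on $\partial K$, $\nu$ the outer unit normal, and $\kappa$ the Gaussian curvature in the sense of Alexandrov. Lutwak's $L_r$-affine surface measure [Lu] is
$$d\mu_r(\xi)=\left(\frac{\kappa(\xi)}{\langle\xi,\nu(\xi)\rangle^{d+1}}\right)^{\frac r{d+r}}\langle\xi,\nu(\xi)\rangle\,dS(\xi).$$
For a ball centered at the origin it is a multiple of surface measure, and $\mu_1=\kappa^{1/(d+1)}dS$ is the classical affine surface measure.

**Theorem 1.** *Let $d\ge2$ and $r\ge2$. For every such $K$,*
$$\|f*\mu_r\|_{d+r}\lesssim|K^\circ|^{\frac{r-1}{d+r}}\|f\|_{\frac{d+r}d},\tag{1}$$
*with a constant depending only on $d$ and $r$.*

*Furthermore, $\|T_{\mu_r}\|_{p,q}$ is bounded uniformly over all $K$ with $B(0,1)\subset K\subset B(0,2)$ if and only if $(\frac1p,\frac1q)$ lies in the closed trapezoid with vertices*
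$$(0,0),\qquad\left(\tfrac d{d+r},\tfrac1{d+r}\right),\qquad\left(\tfrac{d+r-1}{d+r},\tfrac r{d+r}\right),\qquad(1,1).$$

The pair in (1) is an endpoint pair for every $K$ with $\mu_r\ne0$.

For graphs in the plane we can take $r=1$, and we can also settle the extremizer problem. Let $I$ be an open interval and $\phi:I\to\mathbb R$ any convex function. Put $\gamma(t)=(t,\phi(t))$. Let $\mu$ be affine arclength, the image of $\phi''(t)^{1/3}dt$ under $\gamma$, where $\phi''$ is the almost everywhere derivative of $\phi'$.

**Theorem 2.** *Let $\sigma\neq0$ be a positive Borel measure carried by $\gamma(I)$. Then $T_\sigma:L^{3/2}(\mathbb R^2)\to L^3(\mathbb R^2)$ is bounded if and only if $\sigma=w\mu$ with $w\in L^\infty(\mu)$, and in that case*
$$\|T_\sigma\|_{3/2,3}=\left(\frac{\pi^2}2\right)^{1/3}\|w\|_{L^\infty(\mu)}.$$
*Furthermore, extremizers exist if and only if $I=\mathbb R$, $\phi$ is a quadratic polynomial, and $w$ is constant almost everywhere.*

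Tautges [T] proved that extremizers exist, and are smooth, at every non-endpoint pair $1<p<q<\infty$, provided that $\sigma$ is compactly supported and has Fourier decay. A smooth cutoff of an arc with $\phi''>0$ meets these hypotheses. By Theorem 2, no such measure has an extremizer at $(\frac32,3)$, so the restriction to non-endpoint pairs cannot be dropped.

For the paraboloid, Christ [C] found the sharp endpoint constant and all extremizers, and Drouot [Dro] found the sharp constant for the related $k$-plane transforms. Their arguments rely on a large group of symmetries. Theorem 2 shows that in the plane the constant is the same for all convex graphs, and that the parabola is the only one on which it is attained.

The basic endpoint estimate is Littman's $L^{(d+1)/d}\to L^{d+1}$ bound for smooth hypersurfaces with nonvanishing curvature [Li]. Iosevich, Sawyer, and Seeger [ISS] studied smooth convex hypersurfaces of finite type. These results rest on Fourier decay, which the geometry of caps does not control for general convex bodies in high dimensions (see [BHI]).

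Drury [Dru] proposed damping by curvature to obtain uniform estimates. Oberlin proved a Lorentz space estimate in the plane [O1] and a restricted version of (1) for $r=1$ in higher dimensions [O2]. Gressman [G] obtained the strong type estimate. In particular, boundedness with an unspecified constant is known for smooth convex plane graphs.

In higher dimensions, the constants in [O2] and [G] depend on the number of points at which $d$ translates of the hypersurface can meet transversally. Convexity does not bound that number when $d\ge3$. To my knowledge, Theorem 1 is the first estimate of this kind that needs no smoothness, finite type, or multiplicity hypothesis.

The outline of both proofs comes from [O2] and [G], and goes back to Busemann [Bu]: bound a power of $T_\sigma f$ by a multilinear determinant functional, then change variables. For Theorem 1 we use the square of the determinant. One factor is the Jacobian, and the other weights each intersection point by the volume of a cone of normals. These cones do not overlap, as in Alexandrov's theory of the Monge–Ampère equation, so the weighted number of intersections is bounded even though the number itself is not.

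Two questions are not settled here. The argument does not reach $1\le r<2$ when $d\ge3$, and in particular it does not give Oberlin's exponent $r=1$. Theorem 2 does not cover closed curves, so it does not decide whether the circle has extremizers at $(\frac32,3)$.

### Notation

We write $|E|$ for Lebesgue measure, $s_d$ for the area of $\mathbb S^{d-1}$, and $h_L$ for the support function of a convex body $L$. Implicit constants depend only on the dimension and the exponents unless otherwise stated.

We use two standard facts from convex geometry [S].

First, $\nu$ and $\kappa$ are defined almost everywhere on $\partial K$, and for Borel functions $\Psi,\psi\ge0$,
$$\int_{\partial K}\Psi(\nu)\,\kappa\,dS\le\int_{\mathbb S^{d-1}}\Psi,\qquad\int_I\psi(\phi')\,\phi''\,dt\le\int_{\mathbb R}\psi.\tag{2}$$

Second, an origin-symmetric convex body $Z\subset\mathbb R^2$ satisfies the Blaschke–Santaló inequality $|Z||Z^\circ|\le\pi^2$, with equality only for ellipses.

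## 2. Normal cones do not overlap

It is convenient to normalize the normals of $K$ using a second convex body $L$ that contains the origin in its interior. On $\partial K$, define
$$n=\frac{\nu}{h_L(\nu)}\in L^\circ,\qquad d\tau=h_L(\nu)\,dS,\qquad k=\frac{\kappa}{h_L(\nu)^{d+1}}.$$
Put $\mu_r^L=k^{r/(d+r)}\tau$, so that $\mu_r^K=\mu_r$.

**Lemma 2.1.** *Fix $x_1,\dots,x_d\in\mathbb R^d$. Let $Y$ be the set of $y$ such that each $y-x_j$ is a point of $\partial K$ with a unique outer unit normal. Then*
$$\sum_{y\in Y}\big|\det\big(n(y-x_1),\dots,n(y-x_d)\big)\big|\le d!\,|L^\circ|.$$

*Proof.* Discard the points at which the determinant vanishes. For each remaining $y$, let $\Sigma_y\subset L^\circ$ be the simplex with vertices $0,n(y-x_1),\dots,n(y-x_d)$. The summand equals $d!\,|\Sigma_y|$, so it suffices to show that these simplices have disjoint interiors.

Suppose that $\zeta$ is interior to both $\Sigma_y$ and $\Sigma_{y'}$. Write $\zeta=\sum_ja_j\,n(y-x_j)$ with all $a_j>0$. Since $y'-x_j\in K$,
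$$\langle n(y-x_j),y'-y\rangle\le0\quad\text{for every }j.\tag{3}$$
Hence $\langle\zeta,y'-y\rangle\le0$. Exchanging $y$ and $y'$ gives the opposite inequality, so equality holds in (3) for every $j$. The vectors $n(y-x_j)$ form a basis, and therefore $y=y'$. ∎

For $0\le F\in L^1(\mathbb R^d)$, define the positive semidefinite matrix
$$M_F(y)=\int_{\partial K}F(y-\xi)\,n(\xi)\otimes n(\xi)\,d\tau(\xi).$$
It is finite for almost every $y$.

**Lemma 2.2.** $\displaystyle\int_{\mathbb R^d}\det M_F(y)\,dy\le|L^\circ|\,\|F\|_1^d.$

*Proof.* Write $n_j=n(\xi_j)$ and $\nu_j=\nu(\xi_j)$. By the Cauchy–Binet formula and the definitions of $n$ and $\tau$,
$$\det M_F(y)=\frac1{d!}\int_{(\partial K)^d}|\det(n_1,\dots,n_d)|\,|\det(\nu_1,\dots,\nu_d)|\prod_{j=1}^dF(y-\xi_j)\,dS(\xi_j).$$

Consider the Lipschitz map
$$\mathbb R^d\times(\partial K)^d\to(\mathbb R^d)^d,\qquad(y,\xi_1,\dots,\xi_d)\mapsto(y-\xi_1,\dots,y-\xi_d).$$
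Its differential maps the tangent directions of $(\partial K)^d$ isometrically onto $\prod_j\nu_j^\perp$. Modulo this subspace, it acts on the $y$ directions by $v\mapsto(\langle v,\nu_j\rangle)_j$. Its Jacobian is therefore $|\det(\nu_1,\dots,\nu_d)|$.

The area formula now gives
$$\int\det M_F\,dy=\frac1{d!}\int_{(\mathbb R^d)^d}\prod_jF(x_j)\sum_{y\in Y}\big|\det\big(n(y-x_1),\dots,n(y-x_d)\big)\big|\,dx_1\cdots dx_d,$$
where $Y$ depends on $x_1,\dots,x_d$ as in Lemma 2.1. That lemma completes the proof. ∎

## 3. Endpoint bounds hold

**Lemma 3.1.** *For $f\ge0$ and $F=f^{(d+2)/d}\in L^1$, we have almost everywhere*
$$(f*\mu_2^L)^{d+2}\le d^d\,s_d^2\,\det M_F.$$

*Proof.* Let $A\in SL(d,\mathbb R)$. By (2) and polar coordinates,
$$\int|An|^{-d}k\,d\tau=\int|A\nu|^{-d}\kappa\,dS\le\int_{\mathbb S^{d-1}}|A\omega|^{-d}d\omega=s_d.$$
By Hölder's inequality,
$$f*\mu_2^L(y)=\int\big(F(y-\xi)|An|^2\big)^{\frac d{d+2}}\big(|An|^{-d}k\big)^{\frac2{d+2}}d\tau\le\big(\operatorname{tr}AM_F(y)A^{\mathsf T}\big)^{\frac d{d+2}}s_d^{\frac2{d+2}}.$$
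For any positive semidefinite $M$, the infimum of $\operatorname{tr}AMA^{\mathsf T}$ over $SL(d,\mathbb R)$ is $d(\det M)^{1/d}$. Taking this infimum separately for each $y$ proves the lemma. ∎

*Proof of Theorem 1, boundedness.* We may assume that $f\ge0$. Lemmas 2.2 and 3.1 give
$$\|f*\mu_2^L\|_{d+2}^{d+2}\le d^ds_d^2\,|L^\circ|\,\|f\|_{(d+2)/d}^{d+2}.\tag{4}$$

Let $r>2$ and $\theta=\frac{d+2}{d+r}$. Then $k^{\frac r{d+r}}=\big(k^{\frac2{d+2}}\big)^\theta k^{1-\theta}$. By (2),
$$\int k\,d\tau\le\int_{\mathbb S^{d-1}}h_L^{-d}=d|L^\circ|.\tag{5}$$
Hölder's inequality therefore gives
$$(f*\mu_r^L)^{d+r}\le\big(f^{1/\theta}*\mu_2^L\big)^{d+2}\,(d|L^\circ|)^{r-2}.$$
Integrating and applying (4) to $f^{1/\theta}$, we obtain, for all $r\ge2$,
$$\|f*\mu_r^L\|_{d+r}^{d+r}\le d^{\,d+r-2}s_d^2\,|L^\circ|^{r-1}\,\|f\|_{(d+r)/d}^{d+r}.$$
Taking $L=K$ proves (1).

Now suppose that $B(0,1)\subset K\subset B(0,2)$. By (5) and Hölder's inequality, $\mu_r(\partial K)\lesssim1$, which gives uniform bounds at $(0,0)$ and $(1,1)$. Estimate (1) gives the second vertex. The adjoint of $T_{\mu_r}$ is the corresponding operator for $-K$, which gives the third vertex. Riesz–Thorin interpolation fills in the trapezoid. ∎

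*Proof of Theorem 1, optimality.* Suppose that $\mu_r\ne0$ and $\|T_{\mu_r}\|_{p,q}<\infty$. Translation invariance forces $q\ge p$.

Let $f=\mathbf 1_{B(0,\delta)}$. Then $f*\mu_r$ has integral comparable to $\delta^d$ and is supported in a set of measure $O(\delta)$, with constants depending on $K$. Hence $\|f*\mu_r\|_q\gtrsim_K\delta^{d-1+1/q}$. Letting $\delta\to0$, and then using duality, we find
$$\frac dp\le d-1+\frac1q,\qquad\frac1p\le\frac dq.$$
The pair in (1) gives equality in the second condition, so it is an endpoint pair.

Next, fix a polytope $P$ with $B(0,1)\subset P\subset B(0,\frac32)$, and let $K=P+\overline{B(0,\delta)}$. Near a vertex $v$ of $P$, the boundary of $K$ contains a spherical piece of area comparable to $\delta^{d-1}$ on which $\kappa=\delta^{1-d}$. Thus
$$\mu_r\big(\overline{B(v,\delta)}\big)\gtrsim\delta^{d(d-1)/(d+r)}.$$
Testing a uniform bound on $\mathbf 1_{B(0,2\delta)}$ gives $\delta^{d(d-1)/(d+r)+d/q}\lesssim\delta^{d/p}$. Hence
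$$\frac1p-\frac1q\le\frac{d-1}{d+r}.$$
These four inequalities define the trapezoid. ∎

The same argument applies to arbitrary densities.

**Corollary 3.2.** *Let $K$ be a convex body, let $w\ge0$ be measurable on $\partial K$, and let $d+2\le q<\infty$. With the convention $0/0=0$,*
$$\|f*(w\,dS)\|_q\lesssim\big\|w\kappa^{-2/q}\big\|_{L^{q/(q-d-2)}(dS)}\,\|f\|_{q/d}.$$

*Proof.* Take $L$ to be the unit ball, so that $\mu_2^L=\kappa^{2/(d+2)}dS$. With $\theta=(d+2)/q$, write $w=(\kappa^{2/(d+2)})^\theta\cdot w\kappa^{-2/q}$. Apply Hölder's inequality, and then apply (4) to $|f|^{1/\theta}$. ∎

For example, surface measure on any convex body with $\kappa\ge1$ almost everywhere maps $L^{(d+2)/d}$ to $L^{d+2}$. Affine surface measure on any convex body maps $L^{(2d+2)/d}$ to $L^{2d+2}$. Both pairs are endpoint pairs.

## 4. The planar norm does not depend on the curve

From now on $d=2$. We identify $\mu$ with the measure $\phi''^{1/3}dt$ on $I$ when convenient. For measurable $H\ge0$ on $I$, let
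$$\mathcal B(H)=\iint_{I\times I}H(s)H(t)\,|\phi'(s)-\phi'(t)|\,ds\,dt.$$

The next lemma is a form of Busemann's planar random simplex inequality [Bu]. It is also a case of the reverse Hardy–Littlewood–Sobolev inequality [DZ]. We include a proof because we need its equality case for nonsmooth $\phi$.

**Lemma 4.1.** *We have*
$$\left(\int_IH^{2/3}\phi''^{1/3}dt\right)^3\le\frac{\pi^2}2\,\mathcal B(H).$$
*Suppose that both sides are equal, finite, and nonzero. Then $\phi'$ is locally absolutely continuous and maps $I$ onto $\mathbb R$, and*
$$H=\phi''\,Q(\phi')^{-3/2}\quad\text{almost everywhere},$$
*where $Q$ is a positive polynomial of degree two.*

*Proof.* Assume that the left side is positive and that $\mathcal B(H)<\infty$. Let $m$ be the image of $H\,dt$ under $\phi'$. Since $\phi''=0$ almost everywhere on each level set of $\phi'$, the measure $m$ is not concentrated at one point. Since $\int|u-v|\,dm(v)$ is finite for two distinct values of $u$, we have $\int(1+|v|)\,dm(v)<\infty$.

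Consequently,
$$h_Z(a,b)=\frac12\int|a-bv|\,dm(v)$$
is the support function of an origin-symmetric convex body $Z$. Put $U(u)=h_Z(u,1)$. The area formula for a Minkowski sum of segments, and polar coordinates, give
$$|Z|=\frac12\iint|u-v|\,dm(u)\,dm(v)=\frac12\mathcal B(H)=\int_IU(\phi')H\,dt,\qquad|Z^\circ|=\int_{\mathbb R}U^{-2}du.$$
By Hölder's inequality, (2), and the Blaschke–Santaló inequality,
$$\left(\int H^{2/3}\phi''^{1/3}\right)^3\le\left(\int U(\phi')H\right)^2\int U(\phi')^{-2}\phi''\le|Z|^2|Z^\circ|\le\pi^2|Z|.$$
This is the stated inequality.

Suppose that equality holds throughout. Equality in Hölder's inequality gives $H=c\,U(\phi')^{-3}\phi''$ almost everywhere. Equality in (2) shows that $\phi'$ pushes $\phi''dt$ forward to Lebesgue measure on all of $\mathbb R$, so $\phi'$ is locally absolutely continuous and onto. Finally, $Z$ is an ellipse, so $U^2$ is a positive polynomial of degree two. ∎

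Let $D$ be the set of $(s,t)\in I^2$ at which $\phi'(s)$ and $\phi'(t)$ exist and differ, and put
$$\Delta=\{\gamma(s)-\gamma(t):(s,t)\in D\}.$$

**Lemma 4.2.** *For measurable $F\ge0$ on $\mathbb R^2$,*
$$\int_{\mathbb R^2}\mathcal B\big(F(y-\gamma(\cdot))\big)\,dy=\int_{\mathbb R^2}\int_\Delta F(x)F(x+z)\,dz\,dx.$$

*Proof.* The map $(s,t)\mapsto\gamma(s)-\gamma(t)$ is locally Lipschitz, with Jacobian $|\phi'(s)-\phi'(t)|$.

It is injective on $D$. Indeed, for fixed $a$ the function $t\mapsto\phi(t+a)-\phi(t)$ is monotone. If it takes the same value at two points, it is constant between them. Its derivative then vanishes at either point where it exists, so neither point corresponds to an element of $D$.

Substitute $x=y-\gamma(s)$, and then $z=\gamma(s)-\gamma(t)$. ∎

*Proof of Theorem 2, value of the norm.* Let $f\ge0$ and $F=f^{3/2}$. Apply Lemma 4.1 to $H(t)=F(y-\gamma(t))$ and integrate in $y$. By Lemma 4.2,
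$$\|T_\mu f\|_3^3\le\frac{\pi^2}2\int_{\mathbb R^2}\int_\Delta F(x)F(x+z)\,dz\,dx\le\frac{\pi^2}2\|f\|_{3/2}^3.\tag{6}$$
This proves the upper bound for $\sigma=w\mu$.

Let $T_0$ be the operator $T_\mu$ for $\phi(t)=t^2/2$ on $\mathbb R$, and consider Christ's extremizer
$$f_0(x)=\big(1+x_1^2+(x_2+x_1^2/2)^2\big)^{-1}\in L^{3/2}.$$
Along $x=y-\gamma(t)$, the quantity $x_2+x_1^2/2$ is affine in $t$. Thus $H=Q^{-3/2}$ for a positive polynomial $Q$ of degree two.

Such an $H$ gives equality in Lemma 4.1. To see this, change variables affinely and rescale so that $Q=1+t^2$. The left side is then $\pi^3$, and
$$\mathcal B(H)=\int_0^\pi\int_0^\pi|\sin(\alpha-\beta)|\,d\alpha\,d\beta=2\pi.$$
Since $\Delta$ has full measure for the parabola, equality holds in (6). Hence $\|T_0\|_{3/2,3}=(\pi^2/2)^{1/3}$, and $f_0$ is an extremizer.

Now suppose that $N=\|T_\sigma\|_{3/2,3}$ is finite. Let $\lambda$ be the projection of $\sigma$ to $I$, and let $\vartheta$ be the distributional second derivative of $\phi$.

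For a compact interval $J\subset I$, the arc $\gamma(J)$ lies in parallelograms $P$ of area arbitrarily close to $|J|^2\vartheta(J)$. We have $T_\sigma\mathbf 1_{P-P}\ge\lambda(J)$ on $P$, and $|P-P|=4|P|$. Therefore
$$\lambda(J)\lesssim N\,|J|^{2/3}\vartheta(J)^{1/3}.$$
By Hölder's inequality, the same bound holds for relatively compact open subsets of $I$. It follows that $d\lambda=\omega\,dt$ for some density $\omega$. Differentiating gives $\omega\lesssim N\phi''^{1/3}$ almost everywhere, so $\sigma=w\mu$ with $w$ bounded.

It remains to prove the sharp lower bound. For $\mu$-almost every $t_0$, the point $t_0$ is a Lebesgue point of $\omega$, and $\phi$ has a second order Taylor expansion there with $b=\phi''(t_0)>0$. Define
$$A_\varepsilon(z_1,z_2)=\big(\varepsilon z_1,\ \varepsilon\phi'(t_0)z_1+b\varepsilon^2z_2\big),\qquad\det A_\varepsilon=b\varepsilon^3.$$
Then $A_\varepsilon^{-1}(\gamma(t_0+\varepsilon s)-\gamma(t_0))\to(s,s^2/2)$ locally uniformly as $\varepsilon\to0$.

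For $f,g\in C_c(\mathbb R^2)$, let $f_\varepsilon=f\circ A_\varepsilon^{-1}$ and $g_\varepsilon(y)=g(A_\varepsilon^{-1}(y-\gamma(t_0)))$. We obtain
$$\langle T_\sigma f_\varepsilon,g_\varepsilon\rangle=b\varepsilon^4\big(\omega(t_0)\langle T_0f,g\rangle+o(1)\big),\qquad\|f_\varepsilon\|_{3/2}\|g_\varepsilon\|_{3/2}=b^{4/3}\varepsilon^4\|f\|_{3/2}\|g\|_{3/2}.$$
Hence $N\ge\omega(t_0)b^{-1/3}\|T_0\|_{3/2,3}=w(t_0)(\pi^2/2)^{1/3}$. Taking the essential supremum over $t_0$ completes the proof. ∎

## 5. Only parabolas have extremizers

Assume that $T_\sigma$ has an extremizer $f$, and normalize so that $\|w\|_\infty=1$. Replacing $f$ by $|f|$, we may assume that $f\ge0$.

Since $T_\sigma f\le T_\mu f$, the function $f$ is also an extremizer for $T_\mu$, and both inequalities in (6) are equalities. In particular, the equality case of Lemma 4.1 applies to $H=f(y-\gamma(\cdot))^{3/2}$ for almost every $y$ with $T_\mu f(y)>0$. It follows that $\phi'$ is locally absolutely continuous and maps $I$ onto $\mathbb R$.

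**Lemma 5.1.** *We have $f>0$, $\phi''>0$, and $w=1$ almost everywhere. Moreover, $\Delta$ has full measure in $\mathbb R^2$, and $1/f$ is locally essentially bounded.*

*Proof.* Let $X=\{f>0\}$. For $\mu$-almost every $s$ and almost every $x\in X$, we have $T_\mu f(x+\gamma(s))>0$. This follows from Fubini's theorem, since $T_\mu f$ has integral zero over its own zero set.

By Lemma 4.1, for almost every $y$ with $T_\mu f(y)>0$ we have $y-\gamma(t)\in X$ for $\mu$-almost every $t$. Consequently,
$$X+\gamma(s)-\gamma(t)\subset X\quad\text{modulo null sets},$$
for $(\mu\times\mu)$-almost every $(s,t)$. Exchanging $s$ and $t$ gives equality.

The translations that preserve $X$ modulo null sets form a closed subgroup of $\mathbb R^2$. This subgroup has positive measure, because $(s,t)\mapsto\gamma(s)-\gamma(t)$ has nonzero Jacobian $(\mu\times\mu)$-almost everywhere. It is therefore all of $\mathbb R^2$, and $f>0$ almost everywhere.

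The formula for $H$ in Lemma 4.1 now gives $\phi''>0$ almost everywhere. The identity $\|T_\sigma f\|_3=\|T_\mu f\|_3$ gives $w=1$ almost everywhere. Equality in the second step of (6) shows that $\Delta$ has full measure.

For the last claim we adapt the positivity argument of [T]. Equality in Hölder's inequality gives the Euler–Lagrange equation
$$f^{1/2}=c\,T_\mu^*\big((T_\mu f)^2\big),\qquad c>0.$$
Let $\mu_J$ be the restriction of $\mu$ to a nondegenerate compact interval $J\subset I$, and let $\widetilde\mu_J$ be its reflection in $\mathbb R^2$. By the Cauchy–Schwarz inequality,
$$f^{1/2}\ge\frac c{\mu(J)}\big(f*\mu_J*\widetilde\mu_J\big)^2.$$
The Jacobian computation above shows that $\mu_J*\widetilde\mu_J$ has a nonzero density in $L^1$. Its convolution with $\min(f,1)$ is continuous and everywhere positive. Thus $f$ is essentially bounded below on compact sets. ∎

**Lemma 5.2.** *The function $\phi$ is smooth, with $\phi''>0$ everywhere. If $\varrho:\mathbb R\to(0,\infty)$ is defined by $\varrho(\phi'(t))=\phi''(t)$, then*
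$$\varrho=P+c\,Q^{3/2},$$
*where $P$ is a polynomial of degree at most three, $Q$ is a positive polynomial of degree two, and $c\in\mathbb R$.*

*Proof.* Put $a=1/f$. By Lemmas 4.1 and 5.1, for almost every $(y,t)$,
$$a(y-\gamma(t))=\phi''(t)^{-2/3}\,Q_y(\phi'(t)),\tag{7}$$
where each $Q_y$ is a positive polynomial of degree two.

Choose three values of $t$ at which (7) holds for almost every $y$, and at which $\phi'$ takes distinct values. They express the coefficients of $Q_y$ as linear combinations of translates of $a$. These coefficients are therefore measurable and locally essentially bounded in $y$.

Convolve (7) in $y$ with a nonnegative smooth bump function of integral one. We may then assume that $a$ is smooth and positive, that $Q_y$ depends smoothly on $y$, and that (7) holds for almost every $t$ and every $y$. Each $Q_y$ is still positive and of degree two.

Fixing $y$, we find
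$$\phi''(t)=\left(\frac{Q_y(\phi'(t))}{a(y-\gamma(t))}\right)^{3/2}\quad\text{almost everywhere}.$$
Since $\phi'$ is locally absolutely continuous, this shows that $\phi\in C^2$ and $\phi''>0$. Iterating gives $\phi\in C^\infty$. Thus $u=\phi'(t)$ is a smooth coordinate on $I$, ranging over $\mathbb R$.

The left side of (7) is annihilated by
$$\partial_t+\partial_{y_1}+\phi'(t)\partial_{y_2}=\varrho(u)\partial_u+\partial_{y_1}+u\,\partial_{y_2}.$$
Applying this operator to the right side gives
$$\varrho\,\partial_uQ_y-\tfrac23\varrho'Q_y=-(\partial_{y_1}+u\,\partial_{y_2})Q_y.$$
Fix $y$, write $Q=Q_y$, and define $\mathcal Lg=gQ'-\frac23g'Q$. We have shown that $\mathcal L\varrho$ is a polynomial of degree at most three.

The kernel of $\mathcal L$ on smooth functions is spanned by $Q^{3/2}$, which is not a polynomial. Also, $\mathcal L$ preserves the space of polynomials of degree at most three, because the terms of degree four cancel. It is therefore a bijection of that space. Choose $P$ in that space with $\mathcal LP=\mathcal L\varrho$. Then $\varrho-P$ is a multiple of $Q^{3/2}$. ∎

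*Proof of Theorem 2, extremizers.* Every parabola is an affine image of the standard one, and affine maps preserve affine arclength up to a constant factor. The function $f_0$ of Section 4 therefore gives extremizers in the stated case.

Conversely, assume that an extremizer exists. Lemma 5.1 shows that $w$ is constant. Let $P,Q,c$ be as in Lemma 5.2. Let $p_3$ be the coefficient of $u^3$ in $P$, and let $q_2>0$ be the leading coefficient of $Q$. Then
$$\lim_{u\to\pm\infty}\frac{\varrho(u)}{|u|^3}=c\,q_2^{3/2}\pm p_3.$$

Suppose that the limit at $+\infty$ is nonzero. Since $d\gamma=(1,u)\,du/\varrho(u)$, the curve $\gamma$ converges to a finite point at the right end of $I$. For each $h>0$, the nondecreasing function $t\mapsto\phi(t+h)-\phi(t)$ is then bounded above on its domain. Thus $\Delta$ omits a half-line from each vertical line $\{z_1=h\}$. This contradicts the fact that $\Delta$ has full measure.

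The same argument applies at $-\infty$. Both limits vanish, so $c=p_3=0$, and $\varrho$ is a positive polynomial of degree zero or two.

If the degree were two, then $|I|=\int_{\mathbb R}du/\varrho(u)$ would be finite. The set $\Delta$ would lie in a vertical strip, which is again impossible. Hence $\varrho$ is constant. Therefore $\phi$ is a quadratic polynomial, and $I=\mathbb R$ because $\phi'$ is onto. ∎
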